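# The generalized principle of linearized stability at critical regularity, and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abels, Arab and Garcke proved that solutions of a fully nonlinear parabolic system of order 2m, with nonlinear boundary conditions, converge exponentially if they start near a normally stable equilibrium. Their data must be small in $C^{2m+\alpha}$ and fully compatible. We prove convergence for data that are small only in the scaling-critical norm. This is $W^{2m,\infty}$ for general smooth nonlinearities, including nonlocal ones, and $W^{1,\infty}$ for surface diffusion. We also prove that normal stability is necessary for the conclusion. As an application, standard double bubbles in every dimension are exponentially stable under surface diffusion for small Lipschitz perturbations, which may violate the angle, curvature and flux conditions.

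## 1. Introduction

### 1.1 Setting

Fix $0<\alpha<1$ and put $b=2m+\alpha$. Let $\Omega\subset\mathbb R^n$ be a bounded $C^b$ domain. For $u$ with values in $\mathbb R^N$ consider
$$\partial_tu+Au=F(u)\ \text{ in }\Omega,\qquad B_ju=G_j(u)\ \text{ on }\partial\Omega\quad(1\le j\le mN),\qquad u(0)=u_0.\tag{1}$$
Here $A$ and $B_j$ are linear differential operators of orders $2m$ and $m_j\le 2m-1$.

Let $Z^s=C^s(\overline\Omega)$ for noninteger $s>0$, and $Z^s=C^{s-1,1}(\overline\Omega)=W^{s,\infty}(\Omega)$ for integer $s$. Its norm is $\|\cdot\|_s$. We always assume the following hypotheses from [AAG].

* **(H1)** Near $0$, the map $F:C^{2m}(\overline\Omega)\to C(\overline\Omega)$ is $C^{1,1}$, and $G_j:C^{m_j}(\overline\Omega)\to C(\partial\Omega)$ is $C^{2,1}$. They are $C^1$ near $0$ as maps from $Z^b$ to $C^\alpha(\overline\Omega)$ and $C^{b-m_j}(\partial\Omega)$ respectively. They vanish at $0$ together with their first derivatives.
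* **(H2)** The coefficients of $A$ are in $C^\alpha(\overline\Omega)$, and those of $B_j$ are in $C^{b-m_j}(\partial\Omega)$.
* **(P)** $A$ is strongly parabolic, and the Lopatinskii–Shapiro condition holds for all tangential $\xi$ and $\operatorname{Re}\lambda\ge0$ with $(\xi,\lambda)\ne(0,0)$.

Condition (P) is the standard hypothesis of Solonnikov's theorem, on which [AAG] rests. (The case $\lambda=0$, $\xi\neq0$ is left out of the printed formulation there.)

Let $\mathcal E\subset Z^b$ be the set of equilibria near $0$. Let $A_0$ be the realization of $A$ in $C(\overline\Omega)$ with domain
$$\{v\in\textstyle\bigcap_{p<\infty}W^{2m,p}(\Omega):Av\in C(\overline\Omega),\ Bv=0\}.$$
The equilibrium $0$ is **normally stable** if

* near $0$, $\mathcal E$ is a $C^1$ manifold with tangent space $\ker A_0$ at $0$;
* the eigenvalue $0$, if present, is semisimple;
* all other eigenvalues have positive real part.

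### 1.2 Known results

The main theorem of [AAG] assumes normal stability with a $C^2$ manifold, and a normality condition on $B$. It gives stability and exponential convergence for fully compatible data that are small in $C^{2m+\alpha}$. To my knowledge this is still the best result for the class (1), which allows nonlocal terms such as $\nabla^{2m}u(x_0)$.

The principle is due to Prüss, Simonett and Zacher. They treat quasilinear systems with nonlinear boundary conditions in $W_p^{2m-2m/p}$, $p>n+2m$ [PSZ1], and abstract fully nonlinear equations [PSZ2]. Lower-regularity and critical versions exist for abstract quasilinear equations with a fixed domain, by LeCrone–Simonett [LeS] and most recently Matioc–Walker [MW]. None of these covers (1).

Weighted Hölder estimates for linear boundary problems go back to Belonosov [Be] and Solonnikov–Khachatryan [SK]. Belonosov and Khachatryan [Be, Kh] used such estimates to study stability under $C^s$-small perturbations, with $s$-dependent structure conditions. To my knowledge they treat neither nonlocal terms nor manifolds of equilibria. For particular geometric flows with rough data, see [KL, CHN, GK].

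Under surface diffusion, stability is known for lenses [AAG], planar double bubbles [AAG2], and higher-dimensional double bubbles (Garcke–Gößwein [GG]). All three results need compatible, $C^{4+\alpha}$-small data. The theorem of [GG] uses a Łojasiewicz–Simon inequality and states no rate.

### 1.3 Results

Fix $0<s\le2m$ and an integer $0\le k\le2m$, and put $\ell=b-k$. Below, $K$ and $K'$ stand for $\overline\Omega$ or $\partial\Omega$. An **expression of order at most $k$** is a function on $K$ built from $u$ by finitely many of the following steps, which also assign it a **weight**.

1. A component of $\nabla^\gamma u$, $|\gamma|\le k$, has weight $(|\gamma|-s)_+$. A weight may always be increased.
2. Sums preserve weights, and products add them.
3. If $\Lambda$ is linear and bounded both $C(K)\to C(K')$ and $C^\ell(K)\to C^\ell(K')$, then $\Lambda e$ has the weight of $e$.
4. If $e_1,\dots,e_p$ have weight $0$ and $z\mapsto c(\cdot,z)$ is a smooth map $\mathbb R^p\to C^\ell(K)$, then $c(\cdot,e_1,\dots,e_p)$ has weight $0$.

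Step 3 allows traces, point evaluations, averages and compositions with smooth maps. In step 4, a locally defined $c$ is extended by a cutoff.

Call $(F,G)$ **$s$-admissible** if

* the components of $F$ have order at most $2m$ and weight $2m-s$;
* each $G_j$ has order at most $m_j$ and weight $(m_j-s)_+$.

For $s=2m$ the weights impose no restriction. In particular, all smooth nonlinearities $F=f(x,\nabla^{\le2m}u(x),\nabla^{\le 2m}u(x_0))$ and $G_j=g_j(x,\nabla^{\le m_j}u)$ are $2m$-admissible.

**Standing assumption.** Either $0<s\le2m$ and $(F,G)$ is $s$-admissible, or $s=b$ and nothing beyond (H1) is required of $(F,G)$.

A datum $u_0\in Z^s$ is **$s$-compatible** if $B_ju_0=G_j(u_0)$ whenever $m_j<s$. For $s=b$ only, we also require $(B_j-G_j'(u_0))(Au_0-F(u_0))=0$ whenever $m_j=0$, as in [AAG].

A *solution* is of class $C^{b/2m,\,b}$ on $[t_0,t_1]\times\overline\Omega$ for all $0<t_0<t_1$ in its time interval, and tends uniformly to $u_0$ as $t\to0$. It is *small* if $\sup_t\|u(t)\|_s\le\rho$, where $\rho$ is the constant of Proposition 6. That proposition shows that global small solutions are unique.

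Let $d$ be the total algebraic multiplicity of the eigenvalues of $A_0$ with $\operatorname{Re}\lambda\le0$. Let $\omega>0$ be the infimum of the real parts of the other eigenvalues.

**Theorem 1.** *The following are equivalent.*

**(a)** *There is a continuous injection $\Psi$ of a neighbourhood of $0\in\mathbb R^d$ into $\mathcal E$, with $\Psi(0)=0$.*

**(b)** *The equilibrium $0$ is normally stable.*

**(c)** *For every $\sigma\in(0,\omega)$ there are $\delta,C>0$ such that every $s$-compatible $u_0$ with $\|u_0\|_s\le\delta$ has a global small solution, and for some $u_\infty\in\mathcal E$,*
$$\|u(t)-u_\infty\|_s+\min(t,1)^{\frac{b-s}{2m}}\|u(t)-u_\infty\|_b\le Ce^{-\sigma t}\operatorname{dist}_{Z^s}(u_0,\mathcal E)\qquad(t>0).\tag{2}$$

**(d)** *There is $\sigma>0$ with the following property. For every $\varepsilon>0$, all $b$-compatible data that are sufficiently small in $Z^b$ have global solutions with $\sup_t\|u(t)\|_b\le\varepsilon$, and each of these converges in $Z^b$ at rate $O(e^{-\sigma t})$.*

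Estimate (2) implies $\sup_t\|u(t)\|_s\le C'\|u_0\|_s$, which is stability in $Z^s$. We can also allow unstable eigenvalues.

**Theorem 2.** *Assume (a) with $d$ replaced by the total algebraic multiplicity of the eigenvalues on the imaginary axis. For every $\sigma\in(0,\omega)$ there are $\delta,C>0$ such that every global solution with $s$-compatible datum and $\sup_t\|u(t)\|_s\le\delta$ satisfies (2) for some $u_\infty\in\mathcal E$.*

The theorem of [AAG] is contained in (b)⇒(d). The following is new.

* **Critical data.** Smallness is needed only in $Z^s$, and no compatibility condition of order $\ge s$ is needed. For integer $s$, the derivative $\nabla^su_0$ may be discontinuous. Section 7 shows that the weight bound on $F$ and the restriction $s>0$ are sharp.
* **The converse.** By (d)⇒(b), normal stability is necessary.
* **Double bubbles.** Corollary 9 gives an exponential rate in all dimensions, from Lipschitz data.

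In addition, the dimension count (a) replaces the assumptions of $C^2$ regularity, tangency and semisimplicity. The normality condition is not assumed; it follows from (P) at $\xi=0$.

## 2. Quoted results

Let $\mathcal C^\ell(T,K)=B([0,T];C^\ell(K))\cap C^{\ell/2m}([0,T];C(K))$ be the parabolic Hölder space, where $B$ denotes bounded functions. Put
$$E^b(T)=\mathcal C^b(T,\overline\Omega),\qquad D^b(T)=\mathcal C^\alpha(T,\overline\Omega)\times\prod_j\mathcal C^{b-m_j}(T,\partial\Omega).$$
Consider the linear problem
$$\partial_tu+Au=f,\qquad Bu=g,\qquad u(0)=u_0.\tag{3}$$

**(L1)** ([So]; [AAG, Proposition 3.4].) Let $(f,g)\in D^b(T)$ and $u_0\in Z^b$. Assume $Bu_0=g(0)$, and $B_j(f(0)-Au_0)=\partial_tg_j(0)$ whenever $m_j=0$. Then (3) has a unique solution in $E^b(T)$, with norm at most $C_T(\|(f,g)\|_{D^b(T)}+\|u_0\|_b)$.

If $u_0=0$ and the data vanish near $t=0$, then $C_T$ stays bounded as $T\to0$. To see this, extend the data by zero to $t<0$ and by $h(T+t)=3h(T-t)-2h(T-2t)$ beyond $T$, and solve on $[0,1]$.

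**(L2)** ([AAG, Remark 2.2 and Theorem 2.4].) The operator $-A_0$ is sectorial with compact resolvent, and $(C(\overline\Omega),D(A_0))_{\alpha/2m,\infty}\hookrightarrow C^\alpha(\overline\Omega)$. If $v\in D(A_0)$ and $Av\in C^\alpha$, then $v\in Z^b$ and $\|v\|_b\le C(\|Av\|_\alpha+\|v\|_\infty)$.

Consequently, generalized eigenvectors lie in $Z^b$, and for $0<t\le T$,
$$\|A_0^ie^{-tA_0}v\|_\infty\le Ct^{-i}\|v\|_\infty\quad(i=0,1,2),\qquad\|e^{-tA_0}v\|_b\le Ct^{-b/2m}\|v\|_\infty.\tag{4}$$
Classical solutions of the homogeneous problem are given by this semigroup [Lu, §4.1].

**(L3)** ([AAG, Proposition 3.7].) Put $\mathcal N=(F,G)$. For $s=b$ and $T\ge1$,
$$\|\mathcal N(u)-\mathcal N(\tilde u)\|_{D^s(T)}\le\eta_T(\varrho)\|u-\tilde u\|_{E^s(T)}\tag{5}$$
on the ball of radius $\varrho$ in $E^s(T)$, where $\eta_T(\varrho)\to0$ as $\varrho\to0$.

## 3. Critical estimates

In this section $0<s\le2m$. All constants are uniform for $0<T\le T_0$, for any fixed $T_0$.

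### 3.1 Weighted spaces

For $0<\tau\le T$ put $r=\tau^{1/2m}$ and $J_\tau=[\tau/2,\tau]$. Let $\|h\|_{\infty,\tau}$ be the supremum of $|h|$ on $J_\tau\times K$, and let $[h]_\theta$ be the seminorm of $C^\theta(J_\tau;C(K))$. For $\ell\in\{\alpha,1+\alpha,\dots,b\}$ define
$$\langle h\rangle_{\ell,\tau}=r^\ell\sup_{t\in J_\tau}\|h(t)\|_{C^\ell(K)}+\begin{cases}r^\ell[h]_{\ell/2m},&\ell<b,\\ \tau\|\partial_th\|_{\infty,\tau}+r^b[\partial_th]_{\alpha/2m},&\ell=b,\end{cases}$$
and $|h|_{\ell,\tau}=\|h\|_{\infty,\tau}+\langle h\rangle_{\ell,\tau}$.

We use the standard interpolation, product and composition inequalities for Hölder norms:
$$|h|_{\ell,\tau}\lesssim|h|_{\ell',\tau}\quad(\ell\le\ell'),\qquad r^{|\gamma|}|\nabla^\gamma h|_{b-|\gamma|,\tau}\lesssim|h|_{b,\tau}\quad(|\gamma|\le2m),\tag{6}$$
$$\langle h\tilde h\rangle_{\ell,\tau}\lesssim\|h\|_{\infty,\tau}\langle\tilde h\rangle_{\ell,\tau}+\langle h\rangle_{\ell,\tau}\|\tilde h\|_{\infty,\tau},\qquad\langle c(\cdot,h)\rangle_{\ell,\tau}\le C(c,\|h\|_{\infty,\tau})\,(r^\ell+\langle h\rangle_{\ell,\tau}).\tag{7}$$
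The constants do not depend on $\tau$. For (6), extend in $x$ to $\mathbb R^n$ and rescale to $\tau=1$. For (7), apply the usual inequalities separately on $K$ and on the rescaled time interval.

For $a<\ell$, let $Y^{\ell,a}(K)$ be the Banach space of functions on $(0,T]\times K$ with finite norm
$$\sup_{0<\tau\le T}\Big(r^{(-a)_+}\|h\|_{\infty,\tau}+r^{-a}\langle h\rangle_{\ell,\tau}\Big).$$
For $a\le0$ this equals $\sup_\tau r^{-a}|h|_{\ell,\tau}$. For $a>0$, summing the time oscillations over dyadic intervals shows that the uniform limit $h(0)$ exists and that
$$\|h-h(0)\|_{\infty,\tau}\lesssim r^a\|h\|_{Y^{\ell,a}}.\tag{8}$$

Define $E^s(T)$ and $D^s(T)$ by
$$\|u\|_{E^s(T)}=\sup_{0<t\le T}\|u(t)\|_s+\sum_{|\gamma|\le2m}\|\nabla^\gamma u\|_{Y^{b-|\gamma|,\,s-|\gamma|}(\overline\Omega)},$$
$$D^s(T)=Y^{\alpha,\,s-2m}(\overline\Omega)\times\prod_jY^{b-m_j,\,s-m_j}(\partial\Omega).$$
The $E^s$ norm controls $t^{(b-s)/2m}\|u(t)\|_b$. By (8), $u(t)\to u(0)$ in $C^k(\overline\Omega)$ for every integer $k<s$.

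**Lemma 3.** *An expression of order at most $k$ and weight $(k-s)_+$ defines a $C^1$ map $E^s(T)\to Y^{b-k,\,s-k}$. Its derivative is Lipschitz on bounded sets.*

*Proof.* Put $\ell=b-k$. By (7), multiplication is bounded from $Y^{\ell,-w}\times Y^{\ell,-w'}$ to $Y^{\ell,-w-w'}$ for $w,w'\ge0$.

Also by (7), for $0\le a<\ell$ the space $Y^{\ell,a}$ is an algebra on which every map $h\mapsto c(\cdot,h)$ is bounded on bounded sets. Apply this to the derivatives of $c$ and to the smooth coefficients of its Taylor remainders. It follows that $h\mapsto c(\cdot,h)$ is $C^1$, with derivative Lipschitz on bounded sets. The operators $\Lambda$ are bounded on every $Y^{\ell,a}$ by the definition of the norm.

Let $|\gamma|\le k$. By (6), $\nabla^\gamma$ maps $E^s$ boundedly into $Y^{\ell,-(|\gamma|-s)_+}$. By induction on its construction, an expression of weight $w$ therefore defines a map of the stated regularity into $Y^{\ell,-w}$. This settles the case $k\ge s$.

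If $k<s$, then $\nabla^\gamma$ maps $E^s$ boundedly into the algebra $Y^{\ell,s-k}$. Indeed, for $\|u\|_{E^s}\le1$:

* $\nabla^\gamma u$ is bounded;
* $r^\ell\|\nabla^\gamma u(t)\|_{C^\ell}\lesssim r^\ell\|u(t)\|_b\le r^{s-k}$ on $J_\tau$;
* the time part of $\langle\nabla^\gamma u\rangle_{\ell,\tau}$ is at most a constant times that of $\langle\nabla^\gamma u\rangle_{b-|\gamma|,\tau}$, hence $\lesssim r^{s-|\gamma|}\lesssim r^{s-k}$.

Now run the same induction inside this algebra. ∎

**Corollary 4.** *If $(F,G)$ is $s$-admissible, then (5) holds with $\eta_T(\varrho)=C\varrho$ for $\varrho\le1$.*

*Proof.* Apply Lemma 3. Evaluation at each $t>0$ and (H1) show that $\mathcal N'(0)=0$. ∎

### 3.2 The linear problem

The next estimate is of the type studied in [Be, SK]. We need it for integer $s$ with no compatibility of order $s$, so we give a proof.

**Proposition 5.** *Let $(f,g)\in D^s(T)$ and $u_0\in Z^s$, with $B_ju_0=g_j(0)$ whenever $m_j<s$. Then (3) has a unique solution in $E^s(T)$, and*
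$$\|u\|_{E^s(T)}\lesssim M:=\|u_0\|_s+\|(f,g)\|_{D^s(T)}.$$

*Proof.* **Step 1: removing the initial value.** Extend $u_0$ boundedly to $\bar u_0\in Z^s(\mathbb R^n)$. Take $\psi\in C_c^\infty(\mathbb R^n)$ with integral $1$ and vanishing moments of orders $1,\dots,2m$. Put $\psi_r=r^{-n}\psi(\cdot/r)$ and $U(t)=\psi_{t^{1/2m}}*\bar u_0$. Then $\|U(t)\|_s\lesssim\|u_0\|_s$, and
$$\|\partial_t^i\nabla^\gamma U(t)\|_\infty\lesssim t^{\frac{s-|\gamma|}{2m}-i}\|u_0\|_s\qquad\text{if }i\ge1\text{ or }|\gamma|\ge s.\tag{9}$$
Indeed, in these cases the differentiated kernel annihilates polynomials of degree less than $s$. Moreover, $\bar u_0$ differs from its Taylor polynomial of degree $\lceil s\rceil-1$ at $x$ by $O(|y-x|^s\|u_0\|_s)$.

By (9) and interpolation, $U\in E^s$ and $\partial_tU\in Y^{\alpha,s-2m}$, with norms $\lesssim M$. Put
$$\hat f=f-(\partial_t+A)U,\qquad\hat g=g-BU.$$
By Lemma 3, $\|(\hat f,\hat g)\|_{D^s}\lesssim M$. If $m_j<s$, then $\hat g_j(0)=0$ and (8) applies. Hence, for all $j$ and $\tau$,
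$$|\hat f|_{\alpha,\tau}\lesssim r^{s-2m}M,\qquad|\hat g_j|_{b-m_j,\tau}\lesssim r^{s-m_j}M.\tag{10}$$

**Step 2: dyadic decomposition in time.** For $i\ge0$ put $\tau_i=2^{-i}T$ and $r_i=\tau_i^{1/2m}$. Choose $\chi\in C_c^\infty((\frac12,2))$ such that the functions $\chi_i(t)=\chi(t/\tau_i)$ sum to $1$ on $(0,T]$. By (10),
$$\|\chi_i\cdot(\hat f,\hat g)\|_{D^b(T)}\lesssim r_i^{s-b}M.$$
By (L1), the solution $v_i$ with these data and zero initial value satisfies $\|v_i\|_{E^b(T)}\lesssim r_i^{s-b}M$. It vanishes for $t\le\tau_i/2$. In particular $v_i(0)=\partial_tv_i(0)=0$, so the Hölder bound on $\partial_tv_i$ gives
$$|v_i|_{b,\tau}\lesssim r^br_i^{s-b}M.$$
For $\tau\le8\tau_i$ this is $\lesssim r_i^sM$.

For $\tau>8\tau_i$ and $t\in J_\tau$ we have $v_i(t)=e^{-(t-2\tau_i)A_0}v_i(2\tau_i)$, with $t-2\tau_i\ge\tau/4$. Then (4) gives
$$|v_i|_{b,\tau}\lesssim\|v_i(2\tau_i)\|_\infty\lesssim r_i^sM.$$

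Since $s>0$, the sum $v=\sum_iv_i$ converges on each $J_\tau$, and
$$|v|_{b,\tau}\lesssim M\sum_{\tau_i<2\tau}r_i^s\lesssim r^sM.$$
Combine this with (6) and with $\|v(t)\|_s\lesssim\|v(t)\|_\infty^{1-s/b}\|v(t)\|_b^{s/b}$, which also holds for integer $s$. We obtain $\|v\|_{E^s}\lesssim M$ and $v(0)=0$. Thus $u=U+v$ is the required solution.

**Step 3: uniqueness.** A solution with zero data satisfies $u(t)=e^{-(t-t_0)A_0}u(t_0)$ for $0<t_0<t$. Let $t_0\to0$. ∎

## 4. The nonlinear local problem

**Proposition 6.** *Let $s$ satisfy the standing assumption.*

1. *For every $T\ge1$ there are $\delta_T,C_T>0$ such that each $s$-compatible $u_0$ with $\|u_0\|_s\le\delta_T$ has a solution $u\in E^s(T)$. The datum $0$ gives the solution $0$, and any two of these solutions satisfy*
$$\|u-\tilde u\|_{E^s(T)}\le C_T\|u_0-\tilde u_0\|_s.\tag{11}$$
2. *There is $\rho>0$ such that every solution $v$ on $(0,1]$ with $s$-compatible datum and $\sup_t\|v(t)\|_s\le\rho$ is the solution from part 1.*

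*Proof.* **Existence for $s\le2m$.** Consider the closed set
$$\{u\in E^s(T):u(0)=u_0,\ \|u\|_{E^s}\le\varrho\}.$$
It contains the function $U$ above if $\delta_T\ll\varrho$. Map $u$ to the solution of (3) with $(f,g)=\mathcal N(u)$. These data are compatible, because $G_j(u(t))\to G_j(u_0)$ when $m_j<s$.

By Proposition 5 and (5), this map is a contraction of the set if first $\varrho$ and then $\delta_T$ are small. The same two estimates, applied to $u-\tilde u$, give (11).

**Existence for $s=b$.** Use (L1) and (L3), and add the constraint $\partial_tu(0)=u_1:=F(u_0)-Au_0$ to the set. This ensures the second compatibility condition in (L1), and the map preserves it. The set contains $u_0+t\,\psi_{t^{1/2m}}*\bar u_1$, by (9) with exponent $\alpha$.

**Uniqueness.** It suffices to prove $\|v\|_{E^s(1)}\lesssim\rho$, since $v$ is then the fixed point.

Let $s=b$. The equation gives $\|\partial_tv(t)\|_\alpha\lesssim\rho$. Interpolating with the bound in $Z^b$ shows that the norm of $v$ in $C^{\alpha/2m}([0,1];C^{2m}(\overline\Omega))$ is $\lesssim\rho$. The equation then bounds $\partial_tv$ in $C^{\alpha/2m}([0,1];C(\overline\Omega))$, as required.

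Let $s\le2m$. The constants of Section 3 are uniform for $T\le1$. So there is a fixed $\varrho>0$ such that, for every $T\le1$, solutions are unique in the $\varrho$-ball of $E^s(T)$.

If $w$ is a solution with $\sup_t\|w(t)\|_s\le1$, and $t_1>0$, then
$$\limsup_{T\to0}\|w(t_1+\cdot)\|_{E^s(T)}\lesssim\sup_t\|w(t)\|_s.\tag{12}$$
Indeed, $w$ is classical near $t_1$, so every term of the norm that carries a positive power of $r$ tends to $0$. The remaining terms are bounded by $C\sup_t\|w(t)\|_s$. When $s=2m$ they include $\|\partial_tw\|_\infty$, for which we use the equation.

Fix $t_0\in(0,1)$, and let $u$ be the solution from part 1 with datum $v(t_0)$. If $\rho$ is small, (12) shows that $u$ and $v(t_0+\cdot)$ agree for a short time. Applying (12) to both at the end of the maximal interval of agreement shows that they agree up to time $1-t_0$. Hence
$$\|v(t_0+\cdot)\|_{E^s(1-t_0)}\le C_1\rho.$$
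Let $t_0\to0$ and use the lower semicontinuity of Hölder norms. ∎

At positive times every solution is $b$-compatible. So whenever it is small in $Z^b$, it can be continued classically using the case $s=b$.

## 5. Convergence

Let $P_u$, $P_c$, $P_+$ be the spectral projections of $A_0$ for $\operatorname{Re}\lambda<0$, $\operatorname{Re}\lambda=0$, $\operatorname{Re}\lambda>0$. The first two have finite rank, and all three preserve real functions. For $\sigma'<\omega$, some $\kappa>0$, and $t\ge1$, the operator norms on $Z^b$ satisfy
$$\|e^{-tA_0}P_+\|\le Ce^{-\sigma't},\qquad\|e^{tA_0}P_u\|\le Ce^{-\kappa t},\qquad\|e^{tA_0}(P_c+P_u)\|\le Ct^d.\tag{13}$$

We begin with a Lyapunov–Schmidt reduction.

**Lemma 7.** *Let $P=P_c$ or $P=P_c+P_u$, and let $V=\operatorname{ran}P$. Near $0$, the set*
$$\mathcal M=\{x\in Z^b:Bx=G(x),\ Ax-F(x)\in V\}\supset\mathcal E$$
*is a graph $\{y+\varphi(y):y\in V\text{ small}\}$. Here $\varphi$ is $C^1$ with values in $Z^b\cap\ker P$, and $\varphi(0)=0$, $\varphi'(0)=0$. Moreover:*

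1. *If (a) holds with $\dim V$ in place of $d$, then $\mathcal E=\mathcal M$ near $0$.*
2. *If $\mathcal E=\mathcal M$ near $0$, then $A_0=0$ on $V$.*

*Proof.* Consider the $C^1$ map
$$x\mapsto\big(Px,\ (I-P)(Ax-F(x)),\ Bx-G(x)\big)$$
from $Z^b$ to $V\times(C^\alpha\cap\ker P)\times\prod_jC^{b-m_j}(\partial\Omega)$.

Its derivative at $0$ maps $Z^b\cap\ker B$ bijectively onto the first two factors. This follows from (L2) and the invertibility of $A_0$ on $\ker P$. Also, $B$ maps $Z^b$ onto the last factor. Indeed, given $g$, apply (L1) with $f=0$, $u_0=0$ and boundary data $\chi(t)g$, where $\chi=0$ near $0$ and $\chi(1)=1$, and evaluate at $t=1$.

So the derivative is an isomorphism. It sends $y\in V$ to $(y,0,0)$. The inverse function theorem gives $\varphi$.

For part 1, $P$ is injective on $\mathcal M$ near $0$. Hence $P\Psi$ is a continuous injection between spaces of the same dimension. By invariance of domain, its image contains a neighbourhood of $0$.

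For part 2, differentiate $A(y+\varphi(y))=F(y+\varphi(y))$ at $y=0$. ∎

With $P=P_c+P_u$, the lemma proves **(a)⇒(b)**. The implication **(b)⇒(a)** is immediate, since under (b) we have $d=\dim\ker A_0$.

**Lemma 8.** *There is $C_0$ with the following property. Let $T\ge2$ and $\varepsilon>0$. Let $w=u-\tilde u$ be the difference of two solutions on $[0,2T]$ from Proposition 6 with $s=b$. If their data are sufficiently small, depending on $T$ and $\varepsilon$, then there is $h$ with $\|h\|_b\le C_0\|w(0)\|_b$ such that $H(t)=e^{-(t-1)A_0}h$ satisfies*
$$\|w(t)-H(t)\|_b\le\varepsilon\|w(0)\|_b\qquad(1\le t\le2T).$$

*Proof.* Take a smooth $\chi$ with $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$. Let $v$ solve (3) with zero initial value and data $\chi\cdot(\mathcal N(u)-\mathcal N(\tilde u))$. By (L1), (L3) and (11), for small data,
$$\|v\|_{E^b(2T)}\le\min(\varepsilon,1)\|w(0)\|_b.$$
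For $t\ge1$, the function $w-v$ solves the homogeneous problem. Take $h=(w-v)(1)$. Its bound follows from (11) on $[0,1]$. ∎

### Proof of (a)⇒(c) and of Theorem 2

We use the normal coordinate of [PSZ1] and a three-interval argument in the style of Simon [Si]. In both situations, Lemma 7 with $P=P_c$ gives $\mathcal E=\mathcal M$ near $0$. Under (a) we also have $P_u=0$. Put
$$\Theta(x)=x-P_cx-\varphi(P_cx).$$
Near $0$, $\Theta$ vanishes exactly on $\mathcal E$, and $\Theta'(0)=I-P_c$.

**Step 1: data small in $Z^b$.** Fix $\sigma<\sigma'<\omega$. For $T\ge2$, to be chosen, put $a_k=\|\Theta(u(kT))\|_b$.

Apply Lemma 8 to $u$ and the equilibrium $\tilde u=u(0)-\Theta(u(0))$. Then $\|w(0)\|_b=a_0$. Since $\Theta$ is $C^1$ and $\Theta(\tilde u)=0$, the lemma and (11) give, for sufficiently small $u(0)$,
$$\|\Theta(u(t))-(I-P_c)H(t)\|_b\le C\varepsilon a_0\qquad(1\le t\le2T).$$
By (13), $\|P_+H(T)\|_b\le Ce^{-\sigma'T}a_0$, and
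$$\|P_uH(T)\|_b\le Ce^{-\kappa T}\|P_uH(2T)\|_b\le Ce^{-\kappa T}(a_2+\varepsilon a_0).$$
Therefore
$$a_1\le C(e^{-\sigma'T}+\varepsilon)a_0+Ce^{-\kappa T}a_2,$$
with $C$ independent of $T$ and $\varepsilon$.

Choose $T$ large and then $\varepsilon$ small, and put $q=e^{-\sigma T}$. By translation in time,
$$a_k\le\tfrac q2a_{k-1}+\tfrac12a_{k+1}\tag{14}$$
whenever $\|u((k-1)T)\|_b$ is below a fixed threshold. The last term is absent if $P_u=0$. Under the same condition, (11) gives
$$\|u(t)-u((k-1)T)\|_b\le Ca_{k-1}\qquad((k-1)T\le t\le kT).\tag{15}$$

Suppose $P_u=0$. Induction gives $a_k\le q^ka_0$ and
$$\|u(kT)\|_b\le\|u(0)\|_b+\frac{Ca_0}{1-q}.$$
For small data the threshold is never reached, so the solution is global.

Suppose instead that $u$ is known to be global and to stay below the threshold. The sequence $q^ka_0$ satisfies the reverse of inequality (14). Hence $\mu=\sup_{k\ge0}(a_k-q^ka_0)$, which is finite and nonnegative, satisfies $\mu\le\frac{1+q}2\mu$. So $\mu=0$, and again $a_k\le q^ka_0$.

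In both cases (15) shows that $u(t)$ converges to some $u_\infty$ with $\Theta(u_\infty)=0$, and that
$$\|u(t)-u_\infty\|_b\le Ce^{-\sigma t}\|\Theta(u(0))\|_b.\tag{16}$$

**Step 2: data small in $Z^s$.** Let $e\in\mathcal E$ satisfy $\|u_0-e\|_s\le\|u_0\|_s\le\delta$. Since $0\in\mathcal E$, such $e$ suffice to compute the distance in (2).

The constant function $e$ is a small solution. Proposition 6 therefore gives
$$\|u-e\|_{E^s(1)}\lesssim\|u_0-e\|_s,\qquad\|e\|_b+\|u(1)\|_b\lesssim\delta.$$
In particular $\Theta(e)=0$, and so $\|\Theta(u(1))\|_b\lesssim\|u_0-e\|_s$. In the situation of Theorem 2, Proposition 6 on the intervals $[t-1,t]$ also gives $\|u(t)\|_b\lesssim\delta$ for all $t\ge1$.

Thus Step 1 applies to $u(1+\cdot)$. For $t\ge1$, (16) proves (2) with $\|u_0-e\|_s$ in place of the distance. It also gives $\|e-u_\infty\|_b\lesssim\|u_0-e\|_s$. Together with the bound on $u-e$, this covers $t\le1$. Take the infimum over $e$. ∎

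**(c)⇒(d).** For small $b$-compatible data, Proposition 6 with $s=b$ gives $\|u(t)\|_b\lesssim\|u_0\|_b$ on $[0,1]$. By uniqueness this is the solution in (c). For $t\ge1$, use (2). ∎

## 6. The converse: (d)⇒(b)

Let $P=P_c+P_u$, and let $V$ and $\mathcal M$ be as in Lemma 7. By that lemma, it suffices to show that every small $x\in\mathcal M$ is an equilibrium. If one is not, we construct a solution that converges too slowly.

**Step 1: slow decay persists.** Fix $0<\sigma_0<\sigma'<\min(\sigma,\omega)$. Let $w$ be the difference of two global solutions that stay sufficiently small in $Z^b$, and put $\beta_k=\|w(kT)\|_b$. Split $H=P_+H+PH$ in Lemma 8 and use (13). This gives
$$\beta_k\le C(e^{-\sigma'T}+\varepsilon T^d)\beta_{k-1}+CT^d\beta_{k+1},$$
where we take $C$ at least as large as in (13).

Put $q=e^{-\sigma_0T}$. Fix $T$ so large that $Ce^{-\sigma'T}\le q/4$ and $CT^d\le1/(2q)$. Then fix $\varepsilon$ with $C\varepsilon T^d\le q/4$. We obtain
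$$\beta_k\le\frac q2\beta_{k-1}+\frac1{2q}\beta_{k+1}.$$
So $\beta_k\ge q\beta_{k-1}$ implies $\beta_{k+1}\ge q\beta_k$. Consequently,
$$\beta_1\ge q\beta_0\quad\Longrightarrow\quad\beta_k\ge q^k\beta_0\ \text{ for all }k.\tag{17}$$

**Step 2: a slow solution.** Take $\theta\in(0,1)$ and a smooth nondecreasing $\chi$ with $\chi=0$ near $0$ and $\chi=1$ on $[\theta,\infty)$. On the finite-dimensional space $V$,
$$S:=\int_0^\theta\!\!\int_0^\theta\chi'(t')\,e^{(t'-t'')A_0}\,dt'\,dt''=\theta\,(I+O(\theta)).$$
Fix $\theta$ so small that $S$ is invertible.

Suppose that $x\in\mathcal M$ is small and that $\zeta:=Ax-F(x)\in V$ is nonzero. On $[0,T+2]$ solve
$$\partial_tv+Av=\chi\cdot\big(F(x+v)-F(x)-\zeta\big),\qquad Bv=\chi\cdot\big(G(x+v)-G(x)\big),\qquad v(0)=0.$$
The cutoff makes the compatibility conditions trivial. By (L1), (L3) and the contraction principle, there is a solution with $\|v\|_{E^b}\lesssim\|\zeta\|_b$. The same estimates give $\|v-z\|_{E^b}=o(1)\|\zeta\|_b$ as $x\to0$, where
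$$z(t)=-\int_0^t\chi(t')e^{-(t-t')A_0}\zeta\,dt'$$
solves the linear problem with data $(-\chi\zeta,0)$. Since $z'(t)=-\int_0^t\chi'(t')e^{-(t-t')A_0}\zeta\,dt'$, we have
$$z(t+\theta)-z(t)=-e^{-tA_0}S\zeta\qquad(t\ge\theta).$$

For $t\ge\theta$, the function $u=x+v$ solves the equation and boundary conditions in (1). So $u(1)$ is small and $b$-compatible. By (d) and uniqueness, $u$ continues for all time, stays small, and converges at rate $O(e^{-\sigma t})$.

Put $w(t)=u(1+t+\theta)-u(1+t)$ and $y=-e^{-A_0}S\zeta$. Then
$$w(0)=y+o(\|\zeta\|_b),\qquad w(T)=e^{-TA_0}y+o(\|\zeta\|_b).$$
The norms of $y$ and $\zeta$ are comparable. By (13) and the choice of $T$, $\|e^{-TA_0}y\|_b\ge2q\|y\|_b$. Hence $\beta_1\ge q\beta_0>0$ if $x$ is small enough.

Now (17) gives $\beta_k\ge e^{-\sigma_0kT}\beta_0$, which contradicts $\beta_k=O(e^{-\sigma kT})$. So $\zeta=0$ and $x\in\mathcal E$. This completes the proof of Theorem 1. ∎

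## 7. Sharpness

Take $\Omega=(0,\pi)$, $N=2$ and $A=(-\partial_x^2)^m$. Require the derivatives of orders $1,3,\dots,2m-1$ to vanish at the endpoints. Let $F(u)=(0,f(u^1))$, where $f$ vanishes on constants. Then $d=2$ and all constants are equilibria, so (a) holds.

**The weight bound on $F$ cannot be relaxed.** Let $f=(\partial_x^ku^1)^p$, with $p\ge2$ an integer, $k$ even and $s<k\le2m$. This has weight $p(k-s)$.

For $j\in\mathbb N$, the datum $u_0=(\delta j^{-s}\cos jx,\,0)$ is smooth and fully compatible, and $\|u_0\|_s\lesssim\delta$. Solving in Fourier modes gives
$$u^2(j^{-2m},x)=\delta^pj^{p(k-s)-2m}\,W(jx).$$
Here $W$ is a trigonometric polynomial, independent of $j$, whose $\cos px$ coefficient is nonzero. Hence
$$\|u(j^{-2m})\|_s\gtrsim\delta^pj^{\,p(k-s)-(2m-s)}.$$
Together with Theorem 1, this shows that $0$ is stable in $Z^s$ **if and only if** the weight is at most $2m-s$. For $k=2m$, stability holds in $W^{2m,\infty}$ and fails in every $Z^s$ with $s<2m$.

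**The theorem fails for $s=0$.** Let $m=1$ and $f=(\partial_xu^1(\pi/2))^2$, which would be $0$-admissible. Let $h$ solve the Neumann heat equation with datum $\delta\operatorname{sign}(x-\pi/2)$. Then $|h|\le\delta$, and $\partial_xh(t,\pi/2)\sim\delta(\pi t)^{-1/2}$ as $t\to0$. For the smooth datum $u_0=(h(\eta),0)$, the mean of $u^2(1)$ is
$$\int_\eta^{1+\eta}\partial_xh(t,\pi/2)^2\,dt.$$
This tends to infinity as $\eta\to0$, so $0$ is unstable in $L^\infty$.

## 8. Surface diffusion with triple junctions

Let $\Gamma^1\cup\Gamma^2\cup\Gamma^3\subset\mathbb R^{n+1}$ be a standard double bubble with junction $\Sigma$. Let $\nu^i$ be the outer conormals, and choose unit normals $\mathbf n^i$ with $\sum_i\mathbf n^i=0$ on $\Sigma$.

Under surface diffusion each sheet moves with normal velocity $-\Delta H^i$. Along the junction the sheets meet at $120^\circ$, $\sum_iH^i=0$, and the conormal derivatives of the $H^i$ agree.

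As in [AAG2, GG], write nearby clusters as the images of
$$\Phi^i=\mathrm{id}+u^i\mathbf n^i+\big((\mathcal Tu)^i\circ\mathrm{pr}\big)\,\mathbf t^i,\qquad\sum_iu^i=0\ \text{ on }\Sigma.$$
Here $\mathbf t^i$ is a smooth tangent field that is supported near $\Sigma$ and equals $\nu^i$ on $\Sigma$. The map $\mathrm{pr}$ is the nearest-point projection to $\Sigma$. The constant matrix $\mathcal T$ makes the three maps agree on $\Sigma$.

**Corollary 9.** *For every $n\ge1$ and every standard double bubble there are $\delta,\sigma,C>0$ with the following property. Let $\|u_0\|_{W^{1,\infty}}\le\delta$ and $\sum_iu_0^i=0$ on $\Sigma$. Then the flow has a global solution, classical for $t>0$ and unique among solutions that stay small in $W^{1,\infty}$. It converges to a standard double bubble $u_\infty$, and*
$$\|u(t)-u_\infty\|_{W^{1,\infty}}+\min(t,1)^{\frac{3+\alpha}4}\|u(t)-u_\infty\|_{C^{4+\alpha}}\le Ce^{-\sigma t}\|u_0\|_{W^{1,\infty}}.$$
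*The same holds for the lens-shaped networks of [AAG, §4], with a circular lens as the limit and no compatibility condition at all.*

*Proof.* We apply Theorem 1 with $m=2$ and $s=1$. Pull the sheets back to the unit ball by rotationally symmetric diffeomorphisms that agree on its boundary and have unit radial speed there.

**Step 1: admissibility.** A derivative of $\Phi^i$ of order $k$ is an expression of order at most $k$ and weight $(k-1)_+$. The terms containing $\mathrm{pr}$ are covered by step 3 of the definition.

The metric, its inverse, the perturbed normal $\mathbf n_u^i$ and the perturbed conormal are smooth functions of $\nabla\Phi^i$, so they have weight $0$. By the chain and product rules, $H$, $\nabla H$ and $\Delta H$ have orders $2,3,4$ and weights $1,2,3$. So the boundary conditions have the required weights.

The evolution equation is
$$\langle\mathbf n^i,\mathbf n_u^i\rangle\,\partial_tu^i+\langle\mathbf t^i,\mathbf n^i_u\rangle\,(\mathcal T\partial_tu)^i\circ\mathrm{pr}=-\Delta H^i.$$
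On $\Sigma$ this is a linear system for $\partial_tu$, whose matrix has weight $0$ and is close to the identity. Solving it and substituting back expresses $\partial_tu$ as an expression of weight $3$. So the problem is $1$-admissible.

The same computation applies to the lens, with $\mathcal T=\cot\theta$ for contact angle $\theta$. For the lens and for $n=1$, condition (P) and normal stability are proved, and the equilibria are identified, in [AAG, §4] and [AAG2]. From now on let $n\ge2$.

**Step 2: the linearization and (P).** Put $J=\Delta+|\mathrm{II}|^2$. The linearization is $A=\Delta J$ (see [DG]), with the following conditions on $\Sigma$:

* (i) $\sum_iu^i=0$;
* (ii) $\partial_{\nu^i}u^i+q^iu^i$ is independent of $i$;
* (iii) $\sum_iJu^i=0$;
* (iv) $\partial_{\nu^i}Ju^i$ is independent of $i$.

The $q^i$ are the coefficients in the second variation of area,
$$Q(u,v)=\sum_i\int_{\Gamma^i}\big(\nabla u^i\cdot\nabla v^i-|\mathrm{II}|^2u^iv^i\big)+\sum_i\int_\Sigma q^iu^iv^i.$$
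If $u$ satisfies (ii) and $v$ satisfies (i), then $Q(u,v)=-\sum_i\int_{\Gamma^i} v^iJu^i$.

Strong parabolicity is clear. For the Lopatinskii–Shapiro condition put $L=\partial_y^2-|\xi|^2$. The decaying solutions of $\lambda v+L^2v=0$ on the half-line form a six-dimensional space, and there are six boundary conditions. So it suffices to prove uniqueness.

The homogeneous conditions say that, at $y=0$, both $v$ and $w=Lv$ have zero sum and equal first derivatives. Put $D(v)=\sum_i\int_0^\infty(|\partial_yv^i|^2+|\xi|^2|v^i|^2)\,dy$. Testing the equation with $\bar w$ gives $\lambda D(v)+D(w)=0$. Taking real parts yields $w=0$. Then $D(v)=-\sum_i\int w^i\bar v^i=0$, so $v=0$.

**Step 3: a family of equilibria.** Nearby standard double bubbles have $2n+3$ parameters: the centre of $\Sigma$, the axis, the radius $R$ of $\Sigma$, and an angle $|\vartheta|<\pi/3$. The sheets make angles $\vartheta$ and $\vartheta\pm2\pi/3$ with the flat disc spanning $\Sigma$.

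Apply the implicit function theorem first on $\Sigma$ and then on each sheet. Each of these bubbles is then represented by some $u\in\mathcal E$, which depends smoothly and injectively on the parameters.

We claim that the two volumes can be varied arbitrarily, to first order, within this family. In toroidal coordinates, a cap with unit boundary radius and angle $\theta\in(-\pi,\pi)$ sweeps out volume at the rate
$$|S^{n-1}|\int_0^\infty\frac{\sinh^{n-1}\eta}{(\cosh\eta+\cos\theta)^{n+1}}\,d\eta$$
as $\theta$ increases. This rate is strictly increasing in $|\theta|$, and $|\vartheta\pm2\pi/3|>|\vartheta|$. So the volumes are $R^{n+1}V_1(\vartheta)$ and $R^{n+1}V_2(\vartheta)$, with $V_1'>0>V_2'$. Their Jacobian with respect to $(R,\vartheta)$ is nonzero, which proves the claim.

**Step 4: $d\le2n+3$.** Call $u$ *volume-preserving* if it satisfies (i) and its three integrals $\int_{\Gamma^i}u^i$ agree. We use two published results.

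* Standard double bubbles minimize area for given volumes [HMRR, Re]. Hence $Q\ge0$ on volume-preserving functions [HMRR, §3].
* The volume-preserving solutions of $Ju=0$ with (i) and (ii) form the $(2n+1)$-dimensional space $\mathcal K$ generated by translations and rotations (Di Matteo [DM]).

Let $W$ be the space of volume-preserving elements of the complexified range of $P_c+P_u$. Then $d\le\dim W+2$ and $\mathcal K\subset W\cap\ker A_0$. By (iv) and the divergence theorem, $W$ is invariant under $A_0$.

Suppose $W\ne\mathcal K$. Then $A_0$ has an eigenvector in $W/\mathcal K$. So there is $u\in W\setminus\mathcal K$ with $A_0u-\lambda u\in\mathcal K$ and $\operatorname{Re}\lambda\le0$. Integrating by parts with (i)–(iv),
$$\sum_i\int_{\Gamma^i}|\nabla Ju^i|^2=Q(A_0u,\bar u)=\lambda\,Q(u,\bar u).$$
The right side has nonpositive real part. Hence each $Ju^i=c^i$ is constant, and $\sum_ic^i=0$.

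Let $v$ be tangent to the family of Step 3. Then the $Jv^i=\tilde c^i$ are also constants with zero sum. By the symmetry of $Q$,
$$\sum_ic^i\int_{\Gamma^i}v^i=\sum_i\tilde c^i\int_{\Gamma^i}u^i=0.$$
The differences of the integrals $\int_{\Gamma^i} v^i$ are the volume variations, which are arbitrary by Step 3. So $c=0$ and $u\in\mathcal K$, a contradiction. Thus $W=\mathcal K$ and $d\le2n+3$.

**Conclusion.** Steps 3 and 4 give (a), so Theorem 1 yields the estimate. By (b), $\mathcal E$ is a $d$-dimensional manifold near $0$. By invariance of domain, $d=2n+3$ and the family of Step 3 fills a neighbourhood of $0$ in $\mathcal E$. Hence $u_\infty$ is a standard double bubble. ∎
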